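\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\et}{\eta}
\newcommand{\io}{\iota}
\newcommand{\te}{\theta}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\kp}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\rh}{\rho}
\newcommand{\om}{\omega}
\newcommand{\ta}{\tau}
\newcommand{\Dt}{\Delta}
\newcommand{\Ld}{\Lambda}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\R}{{\mathbf{R}}}
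\newcommand{\C}{{\mathbf{C}}}
\newcommand{\e}{{\mathbf{e}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\Lev}{\Lambda^{\mathrm{ev}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Circle algebras in noncommutative tori]{Optimal approximation of
simple noncommutative tori by circle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L35; Secondary 11J13, 46L80, 46L87.}

\begin{document}

\setcounter{section}{-1}

\begin{abstract}
By a theorem of Phillips, simple noncommutative tori are AT~algebras.
We prove the sharp quantitative form of this theorem.
For every simple noncommutative $d$-torus, we determine,
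up to a factor depending only on $d$, the least matrix size of a circle
subalgebra which contains the standard generators to within $\ep$.
It is the reciprocal of the length of the shortest nonzero $K_0$-class,
for a norm given by the Chern character.
It always lies between constant multiples of $\ep^{-d/2}$ and
$\ep^{-2 \lfloor d/2 \rfloor}$.
Both exponents are optimal, and the first is the correct one for almost
every torus. The proof uses no classification theorem, and so also gives
a new proof of Phillips' theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $d \geq 2$ and let $\te$ be a real skew symmetric $d \times d$ matrix.
The noncommutative torus $A_{\te}$ is the universal C*-algebra on unitaries
$u_1, \dots, u_d$ with $u_j u_k = \exp (2 \pi i \te_{j,k}) u_k u_j$.
Phillips proved that $A_{\te}$ is an AT~algebra whenever it is simple
(Theorem~7.6 of~\cite{Ph1}; see also~\cite{Ph2}).
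Our main result says how large the approximating circle algebras have to be.

By a \emph{circle subalgebra of degree at most $n$} we mean the range of a
unital homomorphism defined on a finite direct sum
$\bigoplus_k C (S^1, M_{n_k})$ with all $n_k \leq n$.
Let $N_{\te} (\ep)$ be the least $n$ for which $A_{\te}$ has a circle
subalgebra $D$ of degree at most $n$ with $\dist (u_j, D) \leq \ep$ for all $j$.
By the local characterization of AT~algebras (Theorem~4.3 of~\cite{El1}),
Phillips' theorem amounts to the statement that $N_{\te} (\ep) < \infty$
for all $\ep > 0$.

Regard $\te$ as an alternating form, and let $\io_{\te}$ be contraction
with $\te$ on the exterior algebra of $\R^d$.
Elliott~\cite{El0} identified $K_0 (A_{\te})$ with the even exterior
algebra $\Lev \Z^d$ in such a way that $\kp$ has Chern character
$\exp (\io_{\te}) \kp$.
Using a subscript $j$ for the component of degree $j$, define $H_{\te} (\ep)$ by
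\begin{equation}\label{Eq:H}
\frac{1}{H_{\te} (\ep)}
 = \min_{0 \neq \kp \in \Lev \Z^d} \,\, \max_{j} \,\,
     \ep^{j} \big| ( \exp (\io_{\te}) \kp )_j \big|.
\end{equation}
We prove (Theorem~\ref{Main}) that there is a constant $C$, depending only
on $d$, such that
\[
C^{-1} H_{\te} (\ep) \leq N_{\te} (\ep) \leq C H_{\te} (\ep)
\]
whenever $A_{\te}$ is simple and $0 < \ep \leq C^{-1}$.
There is no Diophantine hypothesis.
In particular, degree $C \ep^{- 2 \lfloor d / 2 \rfloor}$ is enough for all
simple tori at once, and this uniform bound is optimal up to the constant.
For almost every $\te$ we get $N_{\te} (\ep) = \ep^{- d / 2 + o (1)}$.
For an irrational rotation algebra, the right hand side of~(\ref{Eq:H}) is
the minimum of $\max ( | p + q \te |, \, \ep^2 | q | )$ over nonzero pairs
of integers $(p, q)$.

The AT structure was first found for $d = 2$ by Elliott and Evans~\cite{EE}.
Their construction is explicit, with error estimates along suitable rational
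approximations of $\te$.
Constructions of this kind were extended by Elliott and Q.~Lin~\cite{EL},
by Q.~Lin~\cite{LQ} to all simple tori with $d = 3$, and by Boca~\cite{Bc} to
almost all $\te$ in any dimension.
Kishimoto~\cite{Ks} treated a large class by induction on~$d$.
The general proof in~\cite{Ph1} combines Kishimoto's work with the tracial
Rokhlin property and H.~Lin's classification theorem~\cite{Ln}, and it gives
no bound on $N_{\te} (\ep)$.
We know of no earlier bound valid for all simple tori,
and of no earlier matching lower bound.

As in the explicit constructions, we use a rational matrix near $\te$ and
one of Rieffel's Heisenberg modules~\cite{Rf1}.
After adjoining some generators, we write the torus as a corner of a matrix
algebra over a second torus $B$, so that the $u_j$ are close to compressions of
scalar matrices $U_j$.
The new point is that the projection defining the corner comes from
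$A_{\et} \otimes B$, where $A_{\et}$ is a third torus whose generators almost
commute with the $U_j$.
The K\"{u}nneth formula and Rieffel's cancellation theorem replace it by a
direct sum of projections, each involving only one unitary over $B$.
The parameters of $A_{\et} \otimes B$ stay in a compact set,
so the resulting error is $O (\ep)$.

Several other ingredients have precedents.
The split lattice of rank $2 d$ and its action on the exterior algebra were
brought into the subject by Rieffel and Schwarz~\cite{RS}.
Monomials with nearly prescribed commutation relations are used in~\cite{BKR}
and in Section~6 of~\cite{Ph1}.
Trading a homotopy for a norm estimate is a theme of~\cite{EG}.
That an error $\ep^2$ in $\te$ matches an error $\ep$ in the generators is
familiar from~\cite{HR}, and our lower bound extends the Bott obstruction for
almost commuting unitaries~\cite{ExL}.

Section~\ref{Sec:Tori} collects what we need about tori and Heisenberg modules.
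In Section~\ref{Sec:Rat} we choose the rational matrix, and in
Section~\ref{Sec:Dec} we decompose the projection.
Sections~\ref{Sec:Up} and~\ref{Sec:Low} contain the upper and lower bounds.
Section~\ref{Sec:Main} has the main theorem and its consequences, and
Section~\ref{Sec:Qst} has two questions.

We put $\e (t) = \exp (2 \pi i t)$.
We write $X \lesssim Y$ if $X \leq C Y$ for a constant $C$ depending only on $d$,
and $X \asymp Y$ if $X \lesssim Y \lesssim X$.
Euclidean norms are written $| \cdot |$.
An element \emph{over} a C*-algebra is a matrix with entries in it.

\section{Noncommutative tori and Heisenberg modules}\label{Sec:Tori}

In this section we fix notation, state the results of Elliott and Rieffel on
which we rely, and derive a few consequences.

\begin{ntn}\label{Ntn}
Let $\Dt$ be a free abelian group of finite rank, and put
$\Dt_{\R} = \Dt \otimes \R$.
A \emph{form} on $\Dt$ is an element $\et \in \Ld^2 \Dt_{\R}^*$.
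It is \emph{integral} or \emph{rational} if its values on $\Dt \times \Dt$ are.
If $\et$ is integral then so is $\exp (\et) \in \Lev \Dt_{\R}^*$.
We write $\io_y \et = \et (y, \cdot)$, and $\io_{\et}$ for the transpose of
exterior multiplication by $\et$.

The algebra $A_{\et}$ is universal for unitaries $u_t$, $t \in \Dt$, with
$u_t u_{t'} = \e ( \frac{1}{2} \et (t, t') ) u_{t + t'}$.
It has a trace $\ta$ with $\ta (u_t) = 0$ for $t \neq 0$, and a gauge action
of $\Dt_{\R}^*$ given by $\gm_a (u_t) = \e (a (t)) u_t$.
Adding an integral form to $\et$ only changes the $u_t$ by signs.
The \emph{radical} is
$\rad (\et) = \{ y \in \Dt \colon \et (y, \Dt) \subset \Z \}$.
We call $\et$ \emph{nondegenerate} if $\rad (\et) = 0$.
This is equivalent to simplicity of $A_{\et}$ (Theorem~5.9 of~\cite{Ph1}).

A form $\xi$ is \emph{symplectic} if $y \mapsto \io_y \xi$ is injective on
$\Dt_{\R}$. We then define $\xi^{\vee} \in \Ld^2 \Dt_{\R}$ by
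$\xi^{\vee} (\io_y \xi, \io_{y'} \xi) = \xi (y, y')$.
If $o_{\Dt}$ is a generator of the top exterior power of $\Dt$ and
$\Pf (\xi) = \langle \exp (\xi), o_{\Dt} \rangle$, a computation in a
symplectic basis gives
$\exp (\io_{\xi}) o_{\Dt} = \Pf (\xi) \exp (\xi^{\vee})$.

For a compact set $X$ of forms, let $A_X$ be the universal algebra generated by
a central copy of $C (X)$ and unitaries $u_t$ with the relations above.
Its fibers are the $A_{\et}$, and we call elements over $A_X$
\emph{continuous families}.
The norm of a continuous family is upper semicontinuous in $\et$.
Thus a projection over one fiber, or a unitary in a corner, extends to a
continuous family of the same kind on a neighborhood.
\end{ntn}

An action of a vector space $V^*$ with an invariant trace has a Chern character
$\ch$, defined on $K_0$ and with values in $\Lev V$~\cite{Cn}.
It is natural for equivariant homomorphisms and linear in the trace.
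We normalize it so that the formula in the next theorem holds.

\begin{thm}\label{Elliott}
(Elliott~\cite{El0}.)
The Chern character maps $K_0 (A_{\et})$ isomorphically onto
$\exp (\io_{\et}) \Lev \Dt$.
If $X$ is convex, each evaluation $A_X \to A_{\et}$ is an isomorphism on K-theory.
\end{thm}

\begin{thm}\label{Rieffel}
(Rieffel; Theorems 6.1, 7.1, and~8.3 of~\cite{Rf1}.)
Suppose $\et$ is not rational.
Then every class in $K_0 (A_{\et})$ with positive trace is the class of a
projection, projections with the same class are Murray-von Neumann equivalent,
and every class in $K_1 (A_{\et})$ is the class of a unitary in $A_{\et}$.
\end{thm}

Fix once and for all an irrational rotation algebra $R$.

\begin{cor}\label{Corner}
Let $B = A_{\et} \otimes R$, let $x \in K_0 (B)$ have positive trace, and let
$x' \in K_1 (B)$. Then there are a projection $f$ over $B$ with class $x$,
and a unitary in the corner of $f$ with class $x'$.
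\end{cor}

\begin{proof}
Take a nonzero projection $e \in R$ with $\ta (e) < \ta (x)$.
We can choose $f = (1 \otimes e) \oplus f'$.
Since $e R e$ is a matrix algebra over an irrational rotation algebra~\cite{Rf0},
Theorem~\ref{Rieffel} gives a unitary of class $x'$ in the full corner
$A_{\et} \otimes e R e$. Add $f'$ to it.
\end{proof}

\begin{lem}\label{Rational}
Let $\et$ be rational, and let $Q (\et)$ be the least positive integer $Q$ such
that $Q \exp (\et)$ is integral.
Then $[\Dt : \rad (\et)] = Q (\et)^2$, and $A_{\et}$ is $Q (\et)$-homogeneous.
Its spectrum is a torus, on which the gauge action is by translations.
\end{lem}

\begin{proof}
In a suitable basis, $\et$ is the direct sum of a zero form and forms of rank two
with entries $p_k / q_k$, in lowest terms, each an integer multiple of the
preceding one. Working one prime at a time gives $Q (\et) = \prod_k q_k$.
The rest follows from the structure of rational rotation algebras.
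\end{proof}

Simplicity enters our proof only through the next lemma.

\begin{lem}\label{Extend}
Let $\te$ be a nondegenerate form on $\Z^d$, and let $\widetilde{\te}$ be any form
on $\Z^{d + r}$ which extends it.
Suppose $u_1, \dots, u_d$ are at distance less than $\ep$ from a circle subalgebra
of $A_{\widetilde{\te}}$ of degree at most $n$. Then $N_{\te} (\ep) \leq n$.
\end{lem}

\begin{proof}
Let $e_1, \dots, e_d$ be the standard basis.
Consider the polynomials $\te (e_j, y_a)$, and $\te (y_a, y_b)$ for $a < b$, in
the variables $y_1, \dots, y_r \in \Z^d$.
Every nontrivial integer combination of them has an irrational nonconstant
coefficient. If a quadratic term occurs, this is because $\te$ is not rational.
Otherwise it is because $\io_x \te$ is not rational for $0 \neq x \in \Z^d$.
By Weyl's theorem~\cite{Wy}, their joint values are dense modulo~$1$.
So there is a sequence of choices of the $y_a$ along which
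$u_1, \dots, u_d, u_{y_1}, \dots, u_{y_r}$ asymptotically satisfy the relations of
$A_{\widetilde{\te}}$. This gives a unital homomorphism
$A_{\widetilde{\te}} \to l^{\infty} (A_{\te}) / c_0 (A_{\te})$
sending each of $u_1, \dots, u_d$ to the corresponding constant sequence.
The algebra $\bigoplus_k C (S^1, M_{n_k})$ is semiprojective~\cite{Lr}, so its map
to this quotient lifts. Any sufficiently late coordinate of the lift will do.
\end{proof}

\begin{thm}\label{Heis}
(Rieffel; Theorem~2.15 and Section~3 of~\cite{Rf1}.)
Let $M = \R^k \times M_0$ with $M_0$ finite abelian, and let $\Dt$ be a discrete
cocompact subgroup of $M \times \widehat{M}$.
Let $\Dt^{\perp}$ consist of the elements whose Weyl operators on $L^2 (M)$ commute
with those of $\Dt$.
Let the generators $u_t$ of the twisted group algebra of $\Dt$ act on the right of
the Schwartz space ${\mathcal{S}} (M)$ by Weyl operators, and set
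\[
\langle h, h' \rangle = \sum_{t \in \Dt} (h u_t, h')_{L^2} \, u_t.
\]
Then the completion of ${\mathcal{S}} (M)$ is a finitely generated projective
Hilbert module. Its endomorphism algebra is the twisted group C*-algebra of
$\Dt^{\perp}$, acting by Weyl operators.
The rank one operators are given, up to a covolume factor, by the analogous sums
over $\Dt^{\perp}$.
\end{thm}

Let $\xi$ be a symplectic form on $\Dt$, and take $M_0 = 0$.
Identify $\Dt_{\R}$ with $M \times \widehat{M}$ so that the Weyl operators satisfy
$T_{y'} T_y = \e ( \frac{1}{2} \xi (y, y') ) T_{y + y'}$.
With $h u_t = T_t h$, we get the \emph{Heisenberg module} $E_{\xi}$ over $A_{\xi}$.
By Sections~3 and~4 of~\cite{Rf1},
\begin{equation}\label{Eq:Ch}
\ch (E_{\xi}) = | \Pf (\xi) | \exp (\xi^{\vee})
   = \sgn (\Pf (\xi)) \exp (\io_{\xi}) o_{\Dt}.
\end{equation}
For $a = \io_y \xi$, put $\pi (a) = T_{- y}$. Then
\[
\pi (a) (h c) = (\pi (a) h) \gm_a (c), \qquad
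\langle \pi (a) h, \pi (a) h' \rangle = \gm_a ( \langle h, h' \rangle ),
\]
and $\pi (a) \pi (a') = \e ( - \frac{1}{2} \xi^{\vee} (a, a') ) \pi (a + a')$.

\begin{dfn}\label{Conn}
Let $\gm$ be an action of $\Dt_{\R}^*$ on a C*-algebra, and let $p$ be a projection
over this algebra.
A \emph{connection on $p$ with curvature} $\om \in \Ld^2 \Dt_{\R}$ is a family
$(v_a)_{a \in \Dt_{\R}^*}$ such that
\[
v_a v_a^* = p, \qquad v_a^* v_a = \gm_a (p), \qquad
v_a \gm_a (v_{a'}) = \e \big( - \tfrac{1}{2} \om (a, a') \big) v_{a + a'}.
\]
It is \emph{$L$-Lipschitz} if $\| v_a - p \| \leq L | a |$ for all $a$.
In that case $\| \gm_a (p) - p \| \leq 2 L | a |$.
\end{dfn}

\begin{lem}\label{Frame}
Every symplectic form has a neighborhood on which there are a constant $L$,
a continuous family of projections $p_{\xi}$ over $A_{\xi}$, and isomorphisms
$E_{\xi} \cong p_{\xi} A_{\xi}^n$ under which $\pi (a)$ becomes
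$c \mapsto v_a \gm_a (c)$, for an $L$-Lipschitz connection $(v_a)$ with
curvature $\xi^{\vee}$.
\end{lem}

\begin{proof}
Locally, the identification of $\Dt_{\R}$ with $M \times \widehat{M}$ can be chosen
to depend continuously on $\xi$.
For fixed Schwartz functions $h, h'$, the coefficients of
$\langle h, \pi (a) h' \rangle$ and their derivatives in $a$ are continuous and
rapidly decreasing, locally uniformly in $(\xi, a)$.
The same holds for the sums over $\Dt^{\perp}$.

Choose Schwartz functions $h_1, \dots, h_n$ such that, at the given form, the sum of
the rank one operators $h \mapsto h_j \langle h_j, h \rangle$ is invertible.
This sum stays uniformly invertible on a neighborhood.
There the spectrum of the matrix $G = ( \langle h_j, h_k \rangle )_{j,k}$ lies in
$\{ 0 \} \cup [c, c^{-1}]$ for some fixed $c > 0$.
Let $p_{\xi}$ be the support projection of $G$, and take $G^{-1/2}$ in its corner.
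The map $h \mapsto G^{-1/2} ( \langle h_j, h \rangle )_j$ is a unitary from
$E_{\xi}$ to $p_{\xi} A_{\xi}^n$, and it carries $\pi (a)$ to the stated form, with
\[
v_a = G^{-1/2} \big( \langle h_j, \pi (a) h_k \rangle \big)_{j,k}
          \, \gm_a (G^{-1/2}).
\]
The middle factor and $\gm_a (G)$ are uniformly Lipschitz in $a$ for $| a | \leq 1$.
By holomorphic functional calculus, so is the last factor.
For $| a | > 1$ the estimate is trivial.
\end{proof}

\section{Rational approximation}\label{Sec:Rat}

In this section we find a rational form $\te_0$ within $O (\ep^2)$ of $\te$, with
$Q (\te_0) \lesssim H_{\te} (\ep)$, and with good control of its radical.
The first lemma is classical reduction theory; we include the short proof.

\begin{lem}\label{Reduction}
Let $J$ be a symmetric orthogonal operator of signature $(d, d)$ on a Euclidean
space, and let $\cL$ be a lattice which is even and unimodular for
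$(v, v') = \langle J v, v' \rangle$.
Then $\cL$ has a basis $\ld_1, \dots, \ld_d, \mu_1, \dots, \mu_d$ with
\[
(\ld_a, \ld_b) = (\mu_a, \mu_b) = 0, \qquad (\ld_a, \mu_b) = \dt_{a,b},
\qquad | \ld_a | \, | \mu_a | \lesssim 1.
\]
\end{lem}

\begin{proof}
Call a basis \emph{hyperbolic} if it satisfies the two equations.
The lattice has covolume one. If it has no nonzero vector of length less than $1$,
Minkowski's second theorem gives a basis of bounded length.
Its Gram matrix for $(\cdot, \cdot)$ belongs to a finite set.
Every even unimodular lattice of signature $(d, d)$ has a hyperbolic basis, so we get
a hyperbolic basis of bounded length.

Otherwise, a shortest nonzero vector $\ld$ is primitive and has $(\ld, \ld) = 0$.
Put $\ld^{\perp} = \{ v \in \cL \colon (v, \ld) = 0 \}$.
By induction, the lemma applies to $\ld^{\perp} / \Z \ld$, viewed in the Euclidean
orthogonal complement of $\ld$ and $J \ld$.
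Lift each resulting basis vector $\overline{v}$ to $v \in \ld^{\perp}$ with
$| \langle v, \ld \rangle | \leq \frac{1}{2} | \ld |^2$.
Since $| \ld | \leq | v |$, we have $| v | \leq 2 | \overline{v} |$.
This defines $\ld_a, \mu_a$ for $a < d$. All have length at least $| \ld |$, and
hence all have length $\lesssim | \ld |^{-1}$.
Put $\ld_d = \ld$, and let $\mu_d$ complete the hyperbolic basis.
The vector $\mu = | \ld |^{-2} J \ld$ satisfies $(\mu, \mu) = 0$ and
$(\mu, \ld) = 1$. Therefore
\[
\mu = \mu_d + \sum_{a < d} (c_a \ld_a + c_a' \mu_a)
          - \Big( \sum_{a < d} c_a c_a' \Big) \ld,
\]
where $c_a = (\mu, \mu_a)$ and $c_a' = (\mu, \ld_a)$ have absolute value at most
$\frac{1}{2}$. So $| \mu_d | \lesssim | \ld |^{-1}$.
\end{proof}

Given $\te$ and $0 < \ep \leq 1$, give $\cL = \Z^d \oplus (\Z^d)^*$ the bilinear
form and the norm
\begin{equation}\label{Eq:L}
\big( (y, k), (y', k') \big) = k (y') + k' (y), \qquad
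| (y, k) |^2 = \ep^2 | y |^2 + \ep^{-2} | \io_y \te + k |^2.
\end{equation}
Lemma~\ref{Reduction} applies, with $J$ exchanging the coordinates $\ep y$ and
$\ep^{-1} (\io_y \te + k)$.

\begin{prp}\label{Approx}
Let $\te$ be any form on $\Z^d$, and let $0 < \ep \leq 1$.
There are a rational form $\te_0$, a basis $r_1, \dots, r_d$ of $\rad (\te_0)$ with
dual basis $s_1, \dots, s_d \in (\R^d)^*$, vectors $y_1, \dots, y_d \in \Z^d$, and
numbers $\rh_1 \leq \cdots \leq \rh_d$, each the length of a nonzero vector of $\cL$,
such that:
\begin{itemize}
\item[(1)]
$| \te - \te_0 | \lesssim \ep^2$ and $Q (\te_0) \lesssim H_{\te} (\ep)$.
\item[(2)]
$s_a - \io_{y_a} \te_0 \in (\Z^d)^*$ and $s_a (y_b) = - s_b (y_a)$ for all $a, b$.
\item[(3)]
$| y_a | \leq \ep^{-1} \rh_a$, $\, | s_a | \lesssim \ep \rh_a$, and
$| r_a | \lesssim (\ep \rh_a)^{-1}$.
\item[(4)]
$\rh_a \rh_b \lesssim 1$ for $a \neq b$.
\end{itemize}
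\end{prp}

\begin{proof}
Let $(y, k) \in \cL$ act on $S = \Ld (\Z^d)^*$ by
$\ph \mapsto \io_y \ph + k \wedge \ph$.
Then $v v' + v' v = (v, v')$ for $v, v' \in \cL$. Norm $S \otimes \R$ by
\[
\| \ph \|^2 = \sum_j \ep^{-2 j} \big| ( \exp (- \te) \wedge \ph )_j \big|^2.
\]
Conjugating the action of $(y, k)$ by $\exp (\te)$ replaces $k$ by
$\io_y \te + k$. Hence $\| v \ph \| \leq 2 | v | \, \| \ph \|$.

Take a basis as in Lemma~\ref{Reduction}.
The $2^d$ products over $a$ of either $\ld_a \mu_a$ or $\mu_a \ld_a$ are idempotents
of rank one and of bounded norm. They preserve parity and sum to the identity.
Generators of their ranges form a basis of $S$.
Let $\ph$ be an even member of this basis of largest norm.
Its coordinate functional is a nonzero element $\kp \in \Lev \Z^d$ of dual norm
$\lesssim \| \ph \|^{-1}$. The square of the dual norm is
$\sum_j \ep^{2 j} | ( \exp (\io_{\te}) \kp )_j |^2$, so
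\[
\| \ph \| \lesssim H_{\te} (\ep).
\]

Exchanging $\ld_a$ and $\mu_a$ where necessary, we arrange that $\mu_a \ph = 0$ for
all $a$. Put $\rh_a = | \ld_a |$, and number these in increasing order.
Up to signs, our basis of $S$ consists of the products $\ld_I \ph$ for
$I \subset \{ 1, \dots, d \}$, and $\mu_I \ld_I \ph = \pm \ph$. Thus
$\| \ld_I \ph \| \asymp \| \ph \| \prod_{a \in I} \rh_a$.
Maximality of $\| \ph \|$ now gives~(4).

Next we make the component of degree zero large.
The element $\exp (\te)$ has norm $1$, and its component of degree zero is $1$.
Expanding it in our basis, we find a set $I$ of even size with
$| (\ld_I \ph)_0 | \gtrsim \| \ld_I \ph \|$.
Split $I$ into pairs $\{ a, b \}$, put $n_{a,b} = \lceil (\rh_a \rh_b)^{-1} \rceil$,
and consider the product over these pairs
\[
g = \prod (1 \pm n_{a,b} \ld_a \ld_b).
\]
This is an automorphism of $S$, of bounded norm by~(4).
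Averaging over the signs, weighted by their product, shows that for some choice
$| (g \ph)_0 | \geq | (\ld_I \ph)_0 | \prod n_{a,b}$.
So $\ph' = g \ph$ satisfies $| \ph'_0 | \asymp \| \ph' \| \asymp \| \ph \|$.
Conjugation by $g$ fixes every $\ld_a$. It sends $\mu_a$ to
$\mu_a' = \mu_a \pm n_{a,b} \ld_b$ if $a$ is paired with $b$, and to
$\mu_a' = \mu_a$ if $a \notin I$.
The $\ld_a, \mu_a'$ form a hyperbolic basis, $| \mu_a' | \lesssim \rh_a^{-1}$, and
$\mu_a' \ph' = 0$.

Since $\ph_0' \neq 0$, no nonzero $(0, k)$ annihilates $\ph'$.
The rational span of the $\mu_a'$ is therefore the set of all
$(y, - \io_y \te_0)$, for some rational form $\te_0$.
Every $\io_y$ annihilates $\exp (- \te_0) \wedge \ph'$, so
$\ph' = \ph_0' \exp (\te_0)$.
As $\ph'$ is primitive, $Q (\te_0) = | \ph_0' |$.
Also $| \ph_0' | \, \ep^{-2} | \te_0 - \te | \leq \| \ph' \|$. This proves~(1).

Write $\mu_a' = (r_a, - \io_{r_a} \te_0)$ and $\ld_a = (y_a, k_a)$, and set
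$s_a = \io_{y_a} \te_0 + k_a$. The $r_a$ form a basis of $\rad (\te_0)$.
We have $s_a (r_b) = (\ld_a, \mu_b')$ and $s_a (y_b) + s_b (y_a) = (\ld_a, \ld_b)$,
which gives the duality and~(2).
Finally, (3) follows from~(\ref{Eq:L}) and~(1).
\end{proof}

\section{Decomposing a Heisenberg module}\label{Sec:Dec}

In this section we prove the decomposition described in the introduction.
Neither $\te$ nor $\ep$ appears.
The summands must come from a restricted list, which is designed to make
Lemma~\ref{Degree} true.

From now on $\Dt$ is the free abelian group of rank $4 d$ with basis
\[
w, \,\, z, \,\, t_1, \dots, t_{2 d - 1}, \,\, t_1', \dots, t_{2 d - 1}'.
\]
Let $\Dt_0$ be spanned by all these vectors except $w$,
and let $\Dt_1$ be spanned by $w$ and the $t_i'$.

\begin{dfn}\label{Adm}
A pair $(J, n)$, consisting of a subgroup $J \subset \Dt$ of even rank and an
integral form $n$ on $J$, is \emph{admissible} if one of the following holds.
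\begin{itemize}
\item[(a)]
$J \subset \Dt_0$ or $J \subset \Dt_1$.
\item[(b)]
$J = \Z w \oplus \Z t \oplus J'$, where $J' \subset \Dt_0$ and
$t = z + \sm (l t_i' + t_i)$ for some $i$, some $\sm \in \{ 0, 1, -1 \}$, and some
integer $l$ with $| l | \geq 2$. Moreover, $n (w, t) = l$ and
$n (w, J') = n (t, J') = 0$.
\end{itemize}
\end{dfn}

Let $\et$ be a form on $\Dt$, and let $(J, n)$ be an admissible pair such that
$\xi = \et |_J + n$ is symplectic.
The image of $p_{\xi}$ under the inclusion $A_{\xi} \to A_{\et}$ will be called an
\emph{admissible projection}. (For $J = 0$ it is $1$.)
It has a connection with curvature
$\xi^{\vee} \in \Ld^2 J_{\R} \subset \Ld^2 \Dt_{\R}$, and its Chern character is
given by~(\ref{Eq:Ch}), with $o_J$ in place of $o_{\Dt}$.
Let ${\mathcal{C}} (\et) \subset \Lev \Dt_{\R}$ be the convex cone generated by these
Chern characters.

For $g \in \Hom (\Dt, \Z)$, and with $\zt$ the standard generator of $C (S^1)$, the
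homomorphism $u_t \mapsto u_t \otimes \zt^{g (t)}$ from $A_{\et}$ to
$A_{\et} \otimes C (S^1)$ acts on $K_0$ by
$x \mapsto x \otimes [1] + \partial_g x \otimes [\zt]$.
This defines $\partial_g \colon K_0 (A_{\et}) \to K_1 (A_{\et})$.

\begin{lem}\label{Cone}
Let $\et$ be a form on $\Dt$.
\begin{itemize}
\item[(1)]
The classes $[p]$ of admissible projections generate $K_0 (A_{\et})$, and the classes
$\partial_g [p]$ generate $K_1 (A_{\et})$.
\item[(2)]
If $\om \in \Ld^2 (\Dt_1)_{\R}$, then $\exp (\om)$ is in the interior of
${\mathcal{C}} (\et)$.
\end{itemize}
\end{lem}

\begin{proof}
The leading term of the Chern character attached to $(J, n)$ is
$\sgn (\Pf (\xi)) o_J$.
We claim that for $k \geq 1$ the leading terms of degree $2 k$ generate
$\Ld^{2 k} \Dt$ as a semigroup.
Pairs of type~(a) give both signs of every basis monomial not involving $w$, and they
give $\pm w \wedge t_i'$.

For type~(b), choose $\sm_i = \pm 1$ with $\sm_i \et (w, t_i') \geq 0$, and use
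$\sm \in \{ 0, \sm_i \}$. For large $| l |$, the number
\[
\xi (w, t) = l \big( 1 + \sm \et (w, t_i') \big) + \et (w, z + \sm t_i)
\]
has the sign of $l$. Taking $J' = 0$ gives the leading term $\sgn (l) \, w \wedge t$.
From $\sm = 0$ we get $\pm w \wedge z$, and then from $\sm = \sm_i$ we get
$\pm w \wedge t_i$ in the semigroup. This settles $k = 1$.
For $k \geq 2$, let $J'$ be spanned by $2 k - 2$ basis vectors of $\Dt_0$, with
$t \wedge o_{J'} \neq 0$.
As a polynomial in $n |_{J'}$, the Pfaffian of $\xi$ has top degree part
$\xi (w, t) \Pf (n |_{J'})$, so it takes both signs on integral forms.
We obtain $\pm w \wedge t \wedge o_{J'}$.
The vectors $t$ used here generate $\Dt_0$, and the claim follows.

By Theorem~\ref{Elliott} and induction on the degree, the admissible classes together
with $- [1]$ generate $K_0 (A_{\et})$ as a semigroup.
This proves the first half of~(1). It also shows that $1$ is in the interior of
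${\mathcal{C}} (\et)$.

For the second half, we need $\sum_g \partial_g K_0 (A_{\et}) = K_1 (A_{\et})$.
By Theorem~\ref{Elliott}, applied to the segment from $0$ to $\et$, we may take
$\et = 0$. Then $K_* (A_0) = \Ld \Dt$, and $\partial_g$ is, up to sign, contraction
with $g$. As $\Dt$ has even rank, every odd monomial is a contraction of an even one.

For~(2), take $J = k \Dt_1$ with $k \geq 1$. This group has even rank $2 d$.
As $k$ and $n$ vary, the curvatures $\xi^{\vee}$ are dense in $\Ld^2 (\Dt_1)_{\R}$.
Consider the affine space $Y = 1 + \bigoplus_{j \geq 1} \Ld^{2 j} (\Dt_1)_{\R}$.
A nonconstant affine function on $Y$, evaluated at $\exp (\om')$, is a nonconstant
polynomial of degree at most one in each entry of $\om'$. So it is unbounded below.
The convex hull of the elements $\exp (\xi^{\vee})$ thus lies in no half space of $Y$,
and must equal $Y$. Hence $Y \subset {\mathcal{C}} (\et)$.
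Now $\exp (\om)$ is the midpoint of $2 \exp (\om) - 1 \in Y$ and the interior point~$1$.
\end{proof}

For forms $\et$ and $\xi$ on $\Dt$, put $B = A_{\xi - \et} \otimes R$.
We let $\gm$ act on $A_{\et} \otimes B$ through the first factor only.
There is an equivariant homomorphism
\[
\dt \colon A_{\xi} \to A_{\et} \otimes B, \qquad
\dt (u_t) = u_t \otimes u_t \otimes 1.
\]

\begin{prp}\label{Decomp}
Let $\et^{\circ}$ and $\xi^{\circ}$ be forms on $\Dt$, with $\xi^{\circ}$ symplectic
and $\exp ( (\xi^{\circ})^{\vee} )$ in the interior of ${\mathcal{C}} (\et^{\circ})$.
Then there are a constant $L$, finitely many admissible pairs $(J_k, n_k)$, and
elements $g_k \in \Hom (\Dt, \Z)$, such that the following holds for all $(\et, \xi)$
near $(\et^{\circ}, \xi^{\circ})$.

The forms $\xi_k = \et |_{J_k} + n_k$ satisfy $0 < | \Pf (\xi_k) | \leq L$.
Let $p_k$ be the corresponding admissible projections, let $(v_{k,a})$ be their
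connections, and let $(v_a)$ be the connection on $p_{\xi}$.
There are projections $f_k$ over $B$ and unitaries $\zt_k$ in their corners, defining
homomorphisms $\dt_k (u_t) = u_t \otimes \zt_k^{g_k (t)}$ on $A_{\et}$, and there is a
partial isometry $V$ over $A_{\et} \otimes B$, such that
\[
V^* V = \dt (p_{\xi}), \qquad V V^* = \bigoplus_k \dt_k (p_k),
\]
and, for all $a \in \Dt_{\R}^*$,
\begin{equation}\label{Eq:V}
\Big\| V \dt (v_a) - \Big( \bigoplus_k \dt_k (v_{k,a}) \Big) \gm_a (V) \Big\|
 \leq L | a |.
\end{equation}
\end{prp}

\begin{proof}
First let $(\et, \xi) = (\et^{\circ}, \xi^{\circ})$.
By Lemma~\ref{Cone}(1), we can choose admissible projections $p_1, \dots, p_r$, with
repetitions allowed, and elements $g_k$, such that the $[p_k]$ generate
$K_0 (A_{\et})$ and the $\partial_{g_k} [p_k]$ generate $K_1 (A_{\et})$.
Since $\ch (p_{\xi})$ is an interior point of ${\mathcal{C}} (\et)$, after enlarging
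the list we have
\[
\ch (p_{\xi}) = \sum_k c_k \ch (p_k) \qquad {\mbox{with all $c_k > 0$.}}
\]
By the K\"{u}nneth formula, there are $x_k \in K_0 (B)$ and $x_k' \in K_1 (B)$ with
\begin{equation}\label{Eq:Kun}
[ \dt (p_{\xi}) ]
 = \sum_k \big( [p_k] \otimes x_k + \partial_{g_k} [p_k] \otimes x_k' \big).
\end{equation}

Apply the Chern character for $\gm$ and the trace $\ta \otimes \ta$.
Since $\dt$ is equivariant and preserves the trace, the left side gives
$\ch (p_{\xi})$.
If $x_k = [f_k]$ and $x_k' = [\zt_k]$ as in Corollary~\ref{Corner}, then the $k$-th
summand on the right is $[\dt_k (p_k)]$. It gives $\ta (x_k) \ch (p_k)$, because
$\dt_k$ is equivariant and multiplies the trace by $\ta (f_k)$.
By additivity, this formula holds for arbitrary $x_k$ and $x_k'$.
It follows that $(c_k - \ta (x_k))_k \in K \otimes \R$, where $K \subset \Z^r$ is the
group of relations among the $[p_k]$.

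Adding an element of $K \otimes K_0 (B)$ to $(x_k)_k$ preserves~(\ref{Eq:Kun}), and
$\ta (K_0 (B))$ is dense in $\R$. So we can arrange that all $\ta (x_k) > 0$.
Choose $f_k$ and $\zt_k$ by Corollary~\ref{Corner}.
The projections $P = \dt (p_{\xi})$ and $P' = \bigoplus_k \dt_k (p_k)$ now have the
same class.
The algebra $A_{\et} \otimes B$ is a noncommutative torus whose form is not rational,
so Theorem~\ref{Rieffel} gives a partial isometry from $P$ to $P'$.
Approximate it to within $\frac{1}{10}$ by a matrix $V_0$ of trigonometric polynomials.

Now let $(\et, \xi)$ vary. Extend $p_{\xi}$ and the $p_k$, with their connections, by
Lemma~\ref{Frame}. Extend $f_k$ and $\zt_k$ to continuous families, and keep the
coefficients of $V_0$ fixed.
On some neighborhood, $X = P' V_0 P$ satisfies
$\| X^* X - P \| < \frac{1}{2}$ and $\| X X^* - P' \| < \frac{1}{2}$.
Put $V = X (X^* X)^{-1/2}$, with the inverse taken in the corner of $P$.
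By equivariance, the connections $(\dt (v_a))$ and $(\bigoplus_k \dt_k (v_{k,a}))$ are
uniformly Lipschitz on this neighborhood. Hence so are $a \mapsto \gm_a (X)$ and, by
functional calculus, $a \mapsto \gm_a (V)$.
Both terms in~(\ref{Eq:V}) are therefore within a fixed multiple of $| a |$ of $V$.
\end{proof}

\section{The upper bound}\label{Sec:Up}

In this section we combine Propositions~\ref{Approx} and~\ref{Decomp}.
Fix $\te$ and $0 < \ep \leq 1$, take the data of Proposition~\ref{Approx}, and put
$Q = Q (\te_0)$. We begin by extending $\te_0$ to a rational form on $\Z^d \oplus \Dt$.

Let $G$ be the direct sum of $\Z^d$ and a free abelian group with basis
$\ld_1, \dots, \ld_d$. Extend $\te_0$ to a form $\Omega$ on $G$ by
\[
\Omega (\ld_a, x) = s_a (x) \quad (x \in \Z^d) \andeqn
\Omega (\ld_a, \ld_b) = s_a (y_b).
\]
By Proposition~\ref{Approx}(2), $\Omega$ differs by an integral form from the pullback
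of $\te_0$ under the retraction $y \colon G \to \Z^d$ with $y (\ld_a) = y_a$.
So $Q \exp (\Omega)$ is integral.

Put $m = \lceil \rh_d \rceil$. Then $m \rh_a \lesssim 1$ for $a < d$.
Let $\nu_1, \dots, \nu_{2 d - 2} \in G$ be the vectors
\[
\ld_a \andeqn \lceil (m \rh_a)^{-1} \rceil \ld_a \qquad (a < d).
\]
Put $\nu_{2 d - 1} = \lceil \rh_d^{-1} \rceil \ld_d$ if $\rh_d < 1$, and
$\nu_{2 d - 1} = 0$ otherwise.
Let $\bt \colon \Z^d \oplus \Dt \to G \otimes \Q$ be the identity on $\Z^d$, with
\[
\bt (w) = m^{-1} \ld_d, \qquad \bt (z) = 0, \qquad
\bt (t_i) = \nu_i, \qquad \bt (t_i') = m \nu_i.
\]
With $w^*$ and $z^*$ denoting coordinate functionals, define
\[
\Theta = \bt^* \Omega + m^{-1} w^* \wedge z^*, \qquad
\et = \Theta |_{\Dt}, \qquad
\af (x) = \Theta (x, \cdot) |_{\Dt} \in \Dt_{\R}^* \quad (x \in \R^d).
\]

The map $\bt$ sends each basis vector of $\Dt$ to some $c \ld_a$ with
$| c | \rh_a \lesssim 1$. For each $a$, it sends some basis vector of $\Dt_1$ to
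$c \ld_a$ with $| c | \rh_a \geq \frac{1}{2}$.
So Proposition~\ref{Approx}(3) and the identity $x = \sum_a s_a (x) r_a$ give
\begin{equation}\label{Eq:Bdd}
| \et | \lesssim 1, \qquad | \af (x) | \lesssim \ep | x |, \qquad
\big| \af (x) |_{\Dt_1} \big| \gtrsim \ep | x |.
\end{equation}

Fix an irreducible representation $\ps \colon A_{\Theta} \to M_q$, and put
$U_x = \ps (u_x)$ for $x \in \Z^d$. Then
\begin{equation}\label{Eq:Cov}
U_x \ps (c) U_x^* = \ps (\gm_{\af (x)} (c)) \qquad (c \in A_{\et}).
\end{equation}
Thus, if $(v_a)$ is a connection with curvature $\om$ on a projection $p$ over
$A_{\et}$, the elements $\ps (v_{\af (x)}) U_x$ are unitaries in the corner of
$\ps (p)$ which satisfy the relations for the form $\te_0 - \af^* \om$.

\begin{lem}\label{Degree}
Let $(J, n)$ be admissible, with $\xi = \et |_J + n$ symplectic.
Then $\te' = \te_0 - \af^* \xi^{\vee}$ is rational, and
$Q (\te') \leq | \Pf (\xi) | \, Q$.
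\end{lem}

\begin{proof}
Extend $n$ by zero to $\Z^d \oplus J$. For $x \in \R^d$, let $x' \in J_{\R}$ satisfy
$\io_{x'} \xi = \af (x) |_J$.
Then $x - x'$ is orthogonal to $J$ for $\Theta + n$, and the pullback of $\Theta + n$
under $x \mapsto x - x'$ is $\te'$.
So, for $b \in \Lev \Z^d$,
\begin{equation}\label{Eq:Schur}
\Pf (\xi) \langle \exp (\te'), b \rangle = \langle \exp (\Theta), c \rangle,
\qquad {\mbox{where}} \quad c = b \wedge \exp (\io_n) o_J.
\end{equation}
We show that the right side lies in $h Q^{-1} \Z$, for some $h \geq 1$ independent
of $b$.
Put $F (c) = \langle \exp (\Omega), \bt (c) \rangle$. Then $F (c) \in Q^{-1} \Z$
whenever $\bt (c) \in \Ld G$, and
\[
\langle \exp (\Theta), c \rangle = F (c) + m^{-1} F ( \io_{z^*} \io_{w^*} c ).
\]

For type~(a), the second term vanishes. Also $\bt (c) \in \Ld G$.
This is clear if $J \subset \Dt_0$. If $J \subset \Dt_1$, it holds because an even
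monomial which contains $w$ also contains some $t_i'$. So $h = 1$ works.

For type~(b), we have $c = (l + w \wedge t) \wedge c'$ with
$c' \in \Lev (\Z^d \oplus \Dt_0)$. Hence
\[
\langle \exp (\Theta), c \rangle
 = (l + m^{-1}) F (c') + F (w \wedge t \wedge c')
     - m^{-1} F ( t \wedge \io_{z^*} c' ).
\]
Since $\bt (t) = \sm (l m + 1) \nu_i$ and $\bt (w) = m^{-1} \ld_d$, all three terms
lie in $(l + m^{-1}) Q^{-1} \Z$. So $h = | l + m^{-1} |$ works.

By~(\ref{Eq:Schur}), $h^{-1} | \Pf (\xi) | \, Q \exp (\te')$ is integral.
The lemma follows.
\end{proof}

\begin{lem}\label{Loop}
In the situation of Lemma~\ref{Degree}, let $(v_a)$ be the connection on the
admissible projection, and let $g \in \Hom (\Dt, \Z)$.
The matrix valued functions
\[
\e (s) \mapsto \ps \big( \gm_{s g} (v_{\af (x)}) \big) U_x \qquad (x \in \Z^d)
\]
on the circle generate a quotient of a finite direct sum of copies of
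$C (S^1, M_{Q (\te')})$.
\end{lem}

\begin{proof}
The values at $\e (s)$ define a finite dimensional representation $\ph_s$ of
$A_{\te'}$. By Definition~\ref{Conn} and~(\ref{Eq:Cov}),
\[
\ps (v_{s g}) \ph_s (u_x) \ps (v_{s g})^*
  = \e \big( - s \xi^{\vee} (g, \af (x)) \big) \ph_0 (u_x).
\]
So the support of $\ph_s$ in the spectrum of $A_{\te'}$ is the image of the finite
support of $\ph_0$ under a linear flow on this torus. Since $\ph_1 = \ph_0$, the union
of the supports is a finite disjoint union of circles or points.
The algebra in question is the restriction of $A_{\te'}$ to this set.
Finally, homogeneous C*-algebras over a circle are trivial.
\end{proof}

\begin{lem}\label{IsTorus}
Let $\xi$ be a symplectic form on $\Dt$ with $\te_0 - \af^* \xi^{\vee} = \te$, and let
$(v_a)$ be the connection on $p_{\xi}$.
Let $\widetilde{A}$ be the corner defined by the projection
$(\ps \otimes \id) (\dt (p_{\xi}))$ over $M_q \otimes B$.
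Then $\widetilde{A} \cong A_{\widetilde{\te}}$ for a form $\widetilde{\te}$ on some
$\Z^{d + r}$ extending $\te$, by an isomorphism which sends
\[
\widetilde{u}_x = (\ps \otimes \id) (\dt (v_{\af (x)})) \, (U_x \otimes 1)
\]
to $u_x$ for all $x \in \Z^d$.
\end{lem}

\begin{proof}
The tensor factor $R$ merely adds two generators, so we replace $B$ by
$B_0 = A_{\xi - \et}$, whose generators we call $b_t$.
The finite group $\Sigma = (\Z^d \oplus \Dt) / \rad (\Theta)$ has the nondegenerate
alternating bicharacter $\e \circ \Theta$.
By the Stone-von Neumann theorem, we may identify $\Sigma$ with
$M_0 \times \widehat{M}_0$ and $\C^q$ with $l^2 (M_0)$, so that each $\ps (u_g)$ is a
scalar multiple of the Weyl operator of the class $\overline{g} \in \Sigma$.

The algebra $\widetilde{A}$ is the endomorphism algebra of the $B_0$-module
$E_{\xi} \otimes_{A_{\xi}} (\C^q \otimes B_0)$.
The vectors $h \otimes (c \otimes 1)$, with $h$ a Schwartz function and $c \in \C^q$,
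span a dense subspace. Abbreviating them to $h \otimes c$, we have
\[
(h \otimes c) b_t = h u_t \otimes \ps (u_t)^* c, \qquad
\langle h \otimes c, \, h' \otimes c' \rangle
 = \sum_t \big( (h \otimes c) b_t, \, h' \otimes c' \big)_{L^2} \, b_t.
\]
This is the module of Theorem~\ref{Heis} for $M = \R^{2 d} \times M_0$.
So $\widetilde{A}$ is a twisted group C*-algebra of the finitely generated group
\[
\Gamma = \big\{ (a, \overline{g}) \in \Dt_{\R}^* \times \Sigma \colon
   {\mbox{$a (t) - \Theta (g, t) \in \Z$ for all $t \in \Dt$}} \big\},
\]
where $(a, \overline{g})$ acts as a scalar multiple of $\pi (a) \otimes \ps (u_g)$.
The operator $\widetilde{u}_x$ is $\pi (\af (x)) \otimes U_x$, and corresponds to
$j (x) = (\af (x), \overline{x})$. The map $j$ is injective by~(\ref{Eq:Bdd}).
It remains to show that $\Gamma / j (\Z^d)$ is torsion free.
For this it suffices to show that every element $(\af (v), \overline{g})$ of $\Gamma$,
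with $v \in \R^d$, is in $j (\Z^d)$.

Let $G_0 \subset \Z^d \oplus \Dt$ be the subgroup on which $w^*$ takes values in
$m \Z$. Then $\bt (G_0) \subset G$, and on $G_0$ the form $\Theta$ agrees modulo
integers with the pullback of $\te_0$ under $y \circ \bt$.
Since $\af (v) (z) = 0$ and $\Theta (g, z) = m^{-1} w^* (g)$, we have $g \in G_0$.
So $g - y (\bt (g))$ pairs integrally with $G_0$, and its pairing with $w$ is in
$m^{-1} \Z$. The vector $r_d$ also pairs integrally with $G_0$, and
$\Theta (w, r_d) = m^{-1}$.
Hence $g$ is congruent modulo $\rad (\Theta)$ to an element of $\Z^d$.
Subtracting an element of $j (\Z^d)$, we may assume that $\overline{g} = 0$.

Now $\af (v)$ is integral on $\Dt$. As $\bt (\Dt)$ contains every $\ld_a$, we get
$s_a (v) \in \Z$ for all $a$, that is, $v \in \rad (\te_0)$.
Thus $v \in \Z^d \cap \rad (\Theta)$, and $(\af (v), 0) = j (v)$.
\end{proof}

\begin{prp}\label{Upper}
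There is a constant $C$, depending only on $d$, such that if $\te$ is nondegenerate
then $N_{\te} (C \ep) \leq C Q$.
\end{prp}

\begin{proof}
By~(\ref{Eq:Bdd}) and Proposition~\ref{Approx}(1), the triple
\[
\big( \et, \,\, \ep^{-1} \af, \,\, \ep^{-2} (\te_0 - \te) \big)
\]
lies in a compact set ${\mathcal{P}}$ depending only on $d$.
We can take ${\mathcal{P}}$ so that, for each of its members, the second entry remains
injective when followed by restriction to $\Dt_1$.

Let $(\et^{\circ}, \af^{\circ}, \chi^{\circ}) \in {\mathcal{P}}$.
Choose $\om \in \Ld^2 (\Dt_1)_{\R}$ with $(\af^{\circ})^* \om = \chi^{\circ}$.
By Lemma~\ref{Cone}(2), $\exp (\om)$ is an interior point of
${\mathcal{C}} (\et^{\circ})$.
The rank of $\Dt$ is even and at least $2 d$, so the invertible elements are dense among
the elements of $\Ld^2 \Dt_{\R}$ whose pullback is $\chi^{\circ}$.
Hence there is a form $\xi^{\circ}$ which satisfies the hypotheses of
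Proposition~\ref{Decomp} and has
$(\af^{\circ})^* (\xi^{\circ})^{\vee} = \chi^{\circ}$.
As $\af^{\circ}$ is injective, for all nearby triples the analogous equation has a
solution $\xi$ close to $\xi^{\circ}$.
Cover ${\mathcal{P}}$ by finitely many neighborhoods of this kind.
We conclude that there is a symplectic $\xi$ with $\te_0 - \af^* \xi^{\vee} = \te$ such
that the conclusion of Proposition~\ref{Decomp} holds for $(\et, \xi)$ with
$L \lesssim 1$.

Put $W = (\ps \otimes \id) (V)$ and
\[
u_{k,x}' = (\ps \otimes \id) (\dt_k (v_{k, \af (x)})) \, (U_x \otimes 1).
\]
By~(\ref{Eq:V}) and~(\ref{Eq:Cov}),
\[
\Big\| \widetilde{u}_x - W^* \Big( \bigoplus_k u_{k,x}' \Big) W \Big\|
  \leq L | \af (x) | \lesssim \ep | x |.
\]
The elements $u_{k,x}'$ are obtained by substituting the unitary $\zt_k$ in the
functions of Lemma~\ref{Loop}, with $g = g_k$.
By that lemma and Lemma~\ref{Degree}, for each $k$ they generate a circle subalgebra
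$D_k$, of degree at most $L Q$, in the corner of $(\ps \otimes \id) (\dt_k (p_k))$.
So $W^* ( \bigoplus_k D_k ) W$ is a circle subalgebra of $\widetilde{A}$ of degree at
most $L Q$. Now apply Lemmas~\ref{IsTorus} and~\ref{Extend}.
\end{proof}

\section{The lower bound}\label{Sec:Low}

In this section $\te$ is arbitrary. An almost invariant finite dimensional subspace
for $A_{\te}$ defines an integer valued functional on $K_0 (A_{\te})$.
We estimate this functional by repeatedly squaring the generators.

\begin{dfn}\label{EpRep}
An \emph{$\ep$-representation of $A_{\te}$ of dimension $n$} is a unital
representation $\rh$, together with a projection $e$ of rank $n$ on its Hilbert space,
such that $\| e \rh (u_j) - \rh (u_j) e \| \leq \ep$ for $1 \leq j \leq d$.
If $p$ is a projection over $A_{\te}$ such that $\rh (p)$ nearly commutes with
$1 \otimes e$, we let $\rk (p)$ be the number of eigenvalues of
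$(1 \otimes e) \rh (p) (1 \otimes e)$ greater than $\frac{1}{2}$.
\end{dfn}

Let $X$ be the cube of forms whose entries above the diagonal are in $[0, 1]$.
Reducing the entries of $\te$ modulo $1$, we regard $A_{\te}$, with its generators
$u_1, \dots, u_d$, as a fiber of $A_X$. Write $b (\te)$ for the image of an element
$b$ over $A_X$.
Fix projections $p_1, \dots, p_r$ over $A_X$, smooth for the gauge action, whose classes
form a basis of $K_0 (A_X)$.
(Start from a basis containing $[1]$, and add multiples of $[1]$ to its other members.)
By Theorem~\ref{Elliott}, the $[p_i (\te)]$ form a basis of $K_0 (A_{\te})$.

\begin{lem}\label{Index}
There is $\ep_0 > 0$, depending only on $d$, with the following property.
For every $\ep$-representation of $A_{\te}$ of dimension $n$, with
$0 < \ep \leq \ep_0$, the homomorphism $\ph \colon K_0 (A_{\te}) \to \Z$ given by
$\ph ( [p_i (\te)] ) = \rk (p_i (\te))$ satisfies
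\[
| \ph (\kp) | \lesssim n \max_j \ep^j | \ch (\kp)_j | \qquad (\kp \in K_0 (A_{\te})).
\]
\end{lem}

\begin{proof}
A fixed element $b$ over $A_X$ can be approximated by trigonometric polynomials with
coefficients in $C (X)$. So the commutator of $\rh (b (\te))$ and $1 \otimes e$ tends
to zero with $\ep$, uniformly in $\te$ and in the $\ep$-representation.
For a fixed projection $p$ over $A_X$, the relation expressing $[p]$ in our basis is
implemented, after stabilization, by a fixed partial isometry. Therefore
\begin{equation}\label{Eq:Rk}
\ph ( [p (\te)] ) = \rk (p (\te))
\end{equation}
for all $\ep$ below a threshold depending only on $p$.
The same holds with $X$ replaced by a subcube.

Write $\ph (\kp) = \sum_j \langle c_j, \ch (\kp)_j \rangle$, with
$c_j \in \Ld^j (\R^d)^*$ and $j$ even.
The vectors $\ch (p_i (\te))$ are uniformly bounded, and they form a basis of a lattice
of covolume one. Since $\rk (p_i (\te)) \lesssim n$, we get
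\begin{equation}\label{Eq:Triv}
| c_j | \lesssim n.
\end{equation}

Let $\sm \colon A_{4 \te} \to A_{\te}$ be given by $u_k \mapsto u_k^2$.
Then $(\rh \circ \sm, e)$ is a $2 \ep$-representation of $A_{4 \te}$.
We claim that its functional is $\ph \circ \sm_*$, provided $\ep_0$ is small enough.
Indeed, divide $X$ into subcubes of side $\frac{1}{4}$. On each of them, $4 \te$ minus a
fixed integral form runs through $X$, and the projections $\sm (p_i (4 \te))$ come from
fixed continuous families. Apply~(\ref{Eq:Rk}) to these finitely many families.

We have $\ch (\sm_* \kp)_j = 2^j \ch (\kp)_j$. Passing to $\rh \circ \sm$ therefore
multiplies $c_j$ by $2^j$, and it does not change $n$.
Do this $l$ times, where $l$ is the largest integer with $2^l \ep \leq \ep_0$, and then
apply~(\ref{Eq:Triv}). The result is
$| c_j | \lesssim 2^{- j l} n \lesssim \ep^j n$.
\end{proof}

\begin{prp}\label{Lower}
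There is $\ep_1 > 0$, depending only on $d$, such that
$N_{\te} (\ep) \gtrsim H_{\te} (\ep)$ for all $\te$ and all $0 < \ep \leq \ep_1$.
\end{prp}

\begin{proof}
Let $D$ be a circle subalgebra of degree at most $n$ with $\dist (u_j, D) \leq \ep$ for
all $j$. If $\ep_1$ is small enough, polynomial approximation gives projections $p_i'$
over $D$ with $\| p_i' - p_i (\te) \| < \frac{1}{10}$.
Let $\kp = \sum_i k_i [p_i (\te)]$ be nonzero.
Then $\sum_i k_i [p_i']$ is nonzero in $K_0 (D)$.
The algebra $D$ is a direct sum of matrix algebras over closed subsets of the circle,
so its $K_0$-classes are determined by ranks.
Thus some irreducible representation $\rh_0$ of $D$ has
$\sum_i k_i \operatorname{rank} (\rh_0 (p_i')) \neq 0$.

Extend $\rh_0$ to a representation $\rh$ of $A_{\te}$ on a larger Hilbert space, and let
$e$ be the projection onto the original space.
Since $e$ commutes with $\rh (D)$, this is a $2 \ep$-representation of dimension at most
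$n$, and $\rk (p_i (\te)) = \operatorname{rank} (\rh_0 (p_i'))$.
By Lemma~\ref{Index},
\[
1 \leq | \ph (\kp) | \lesssim n \max_j \ep^j | \ch (\kp)_j |.
\]
Take the minimum over $\kp$, and use Theorem~\ref{Elliott}.
\end{proof}

\section{The optimal degree}\label{Sec:Main}

In this section we put the two bounds together and work out the consequences.

\begin{thm}\label{Main}
For every $d \geq 2$ there is a constant $C$ such that, for every nondegenerate skew
symmetric real $d \times d$ matrix $\te$ and every $0 < \ep \leq C^{-1}$,
\[
C^{-1} H_{\te} (\ep) \leq N_{\te} (\ep) \leq C H_{\te} (\ep).
\]
\end{thm}

\begin{proof}
The first inequality is Proposition~\ref{Lower}.
Let $C_0 \geq 1$ be as in Proposition~\ref{Upper}.
That proposition and Proposition~\ref{Approx}(1), applied with $\ep / C_0$ in place of
$\ep$, give $N_{\te} (\ep) \lesssim H_{\te} (\ep / C_0)$.
By~(\ref{Eq:H}), $H_{\te} (\ep / C_0) \leq C_0^d H_{\te} (\ep)$.
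\end{proof}

Since $H_{\te} (\ep)$ is finite, we recover the theorem of Phillips that $A_{\te}$ is an
AT~algebra. Neither that theorem nor the theorem of Elliott and Evans was used in the
proof.

\begin{cor}\label{Uniform}
For $\te$ and $\ep$ as in Theorem~\ref{Main},
\[
\ep^{- d / 2} \lesssim N_{\te} (\ep) \lesssim \ep^{- 2 \lfloor d / 2 \rfloor}.
\]
Moreover, $\sup_{\te} N_{\te} (\ep) \asymp \ep^{- 2 \lfloor d / 2 \rfloor}$, where the
supremum is over all nondegenerate $\te$.
\end{cor}

\begin{proof}
The lattice $\exp (\io_{\te}) \Lev \Z^d$ has rank $2^{d - 1}$ and covolume one.
Scaling the component of degree $j$ by $\ep^j$ changes the covolume to
$\ep^{d 2^{d - 2}}$. So Minkowski's theorem gives
$H_{\te} (\ep) \gtrsim \ep^{- d / 2}$.
The nonzero component of highest degree of $\exp (\io_{\te}) \kp$ is integral, so
$H_{\te} (\ep) \leq \ep^{- 2 \lfloor d / 2 \rfloor}$, with equality at $\te = 0$.
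For fixed $\ep$, the function $\te \mapsto H_{\te} (\ep)$ is continuous, and the
nondegenerate matrices are dense.
\end{proof}

\begin{cor}\label{AE}
For Lebesgue almost every $\te$, and all sufficiently small $\ep$,
\[
\ep^{- d / 2} \lesssim N_{\te} (\ep) \lesssim \ep^{- d / 2} ( \log (1 / \ep) )^d.
\]
\end{cor}

\begin{proof}
Almost every $\te$ is nondegenerate. Let $0 < c < 1$, and suppose that the lattice $\cL$
of~(\ref{Eq:L}) has no nonzero vector of length less than $c$.
Then Lemma~\ref{Rational} and Proposition~\ref{Approx}(3) give
\[
Q (\te_0)^2 = | \det (r_1, \dots, r_d) | \lesssim (c \ep)^{- d}.
\]

We estimate the measure of the set of $\te$ in the unit cube for which there is a
shorter nonzero vector $(y, k)$. Such a vector satisfies
\[
0 < | y | < c / \ep, \qquad | \io_y \te + k | < c \ep, \qquad k (y) = 0,
\]
the last because the integer $k (y) = (\io_y \te + k) (y)$ has absolute value less
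than $1$.
Fix $y$, say with largest coordinate $y_1$, and let $g$ be the greatest common divisor
of its coordinates. Fix all entries of $\te$ except the $\te_{1,j}$.
As these run through $\R / \Z$, the coordinates $(\io_y \te)_j$, for $j \geq 2$, are
independent and uniform modulo $y_1$.
A proportion $g / | y_1 |$ of the residues $(k_2, \dots, k_d)$ satisfies
$\sum_{j \geq 2} k_j y_j \equiv 0 \pmod{y_1}$.
So $y$ contributes measure at most $(2 c \ep)^{d - 1} g / | y_1 |$.
The sum over $y$ is at most a constant times
\[
(c \ep)^{d - 1} \sum_{1 \leq g \leq c / \ep} \Big( \frac{c}{g \ep} \Big)^{d - 1}
 \lesssim c^{2 d - 2} \log (2 / \ep).
\]
This is summable along $\ep = 2^{-n}$, $c = n^{-2}$.
By the Borel-Cantelli lemma and Proposition~\ref{Upper}, for almost every $\te$ we have
$N_{\te} (C 2^{-n}) \lesssim 2^{n d / 2} n^d$ for all large $n$.
Since $N_{\te}$ is nonincreasing, the upper bound follows.
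The lower bound is in Corollary~\ref{Uniform}.
\end{proof}

\begin{cor}\label{Rot}
For the rotation algebra with irrational parameter $\te$, and for $\ep$ as in
Theorem~\ref{Main},
\[
N_{\te} (\ep)^{-1} \asymp
 \min_{0 \neq (p, q) \in \Z^2} \max \big( | p + q \te |, \, \ep^2 | q | \big).
\]
In particular, $N_{\te} (\ep) = O (\ep^{-1})$ if and only if $\te$ is badly
approximable.
\end{cor}

\begin{proof}
The formula is Theorem~\ref{Main} for $d = 2$.
For $q \neq 0$, the maximum is at least $\ep ( | q | \, | p + q \te | )^{1/2}$, with
equality when $\ep^2 = | p + q \te | / | q |$. This gives the last statement.
\end{proof}

\section{Questions}\label{Sec:Qst}

In this section we record two points which our results leave open.
First, the constant in Theorem~\ref{Main} comes from compactness arguments, and we
control the matrix sizes but not the number of summands.

\begin{qst}
Can the optimal order of the degree be attained with only $2^{d - 1}$ summands?
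How does the best constant in Theorem~\ref{Main} grow with $d$?
\end{qst}

Second, Proposition~\ref{Lower} holds for every $\te$, but our upper bound needs
Lemma~\ref{Extend}, and thus simplicity.

\begin{qst}
If $\te$ is degenerate, what is the infimum of the numbers $\ep$ for which
$N_{\te} (\ep)$ is finite?
\end{qst}

\end{document}
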